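\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sy}[1]{{\rm S}^{#1}_{\rho,\delta}}
\newcommand{\Ps}[1]{\Psi^{#1}_{\rho,\delta}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fL}{\mathfrak L}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{The normal symbol calculus in the full range of types}
\author{Claude}
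\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Riemannian manifold, or any manifold with a torsion-free connection. We prove that the normal symbol calculus between vector bundles over $X$ holds for every type $(\rho,\delta)$ with $0\le\delta\le\rho\le1$, $\rho>0$ and $\delta<1$. The operators form a filtered algebra, closed under adjoints, and act continuously on Sobolev spaces. For $\delta<\rho$ the product symbol has an asymptotic expansion and elliptic operators have parametrices. This removes Safarov's restriction $\rho>1/3$, includes the Calder\'on--Vaillancourt endpoint $\delta=\rho$, and cannot be improved. For connections with torsion the product theorem holds if $\rho\ge1/2$, and it fails in general for every $\rho<1/2$.
\end{abstract}

\tableofcontents
\medskip
\noindent{\bf keywords:} pseudodifferential operators on manifolds, normal symbol, exotic symbol classes, holonomy

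\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On $\R^d$, operators with symbols of type $(\rho,\delta)$ are pseudolocal, can be composed, and are bounded on $L^2$ in order zero, provided that
\begin{equation}\tag{R}\label{range}
0\le\delta\le\rho\le1,\qquad \rho>0,\qquad \delta<1 .
\end{equation}
Boundedness for $\delta=\rho$ is due to {\sc Calder\'on, Vaillancourt} \cite{CV}. It fails for $\delta>\rho$ by {\sc H\"ormander} \cite{Ho} and for $\delta=\rho=1$ by {\sc Ching} \cite{Ch}. For $\rho=0$ pseudolocality is lost. So \eqref{range} is the largest range one can hope for on manifolds.

Following {\sc Widom} \cite{Wi}, {\sc Pflaum} \cite{Pf} constructed the normal symbol of an operator between vector bundles over a Riemannian manifold, inverted the symbol map by an integral formula, and expanded the symbols of adjoints and products. He assumes $\delta<\rho$ and $\rho+\delta\ge1$, which forces $\rho>1/2$. {\sc Safarov} \cite{Sa} replaced coordinate derivatives by horizontal derivatives in the symbol estimates. His classes are defined for all $\delta<\rho$, and they are the usual ones if $\rho+\delta\ge1$. His product theorem needs an additional hypothesis: $\rho>1/2$, or no torsion and $\rho>1/3$, or neither torsion nor curvature, or one factor of type $(1,0)$. {\sc McKeag, Safarov} \cite{MS} also treat symbols built from functions of $|\xi|$ and symbols of type $(1,0)$. In \cite[Remark 3.8]{MS} they suggest that the product formula is valid whenever the orders of its terms tend to $-\infty$. The bound $\rho>1/3$ is still present in the recent work of {\sc G\'omez Cobos, Ruzhansky} \cite{GR1,GR2}, and we know of no general result beyond it.

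We show that for a torsion-free connection, in particular for the Levi-Civita connection, no condition other than \eqref{range} is needed. The symbol map is bijective modulo smoothing terms (Theorem \ref{symbolmap}), the classes are closed under adjoints and products (Theorems \ref{adjoint} and \ref{product}), and the operators are continuous on Sobolev spaces (Theorem \ref{sobolev}). The first two of these statements are Safarov's when $\delta<\rho$. The substance of the paper lies in the last two.

Here is the idea. At frequency $\lambda$, composition involves geodesic triangles of size $\lambda^{-\rho}$. Their curvature produces a phase of size $\lambda^{1-3\rho}$, and this is the origin of the number $1/3$. But commutators of horizontal vector fields are curvature terms. Hence the symbol estimates already contain extra regularity in the directions of the holonomy. The Bianchi identity shows that the large phase can be removed by a substitution which moves covectors in these directions only. Such substitutions go back to {\sc Kashiwara, Vergne} \cite{KV} for Lie groups and to {\sc Rouvi\`ere} \cite{Ro} for symmetric spaces. We construct one for the double exponential map (see {\sc Gavrilov} \cite{Ga}) of an arbitrary torsion-free connection. For continuity at $\delta=\rho$ we combine the identity $\|A\|^2=\|A^*A\|$ with smoothing operators of Nash--Moser type.

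Finally we examine torsion (Theorem \ref{torsion}). In dimension $d\ge2$ the product theorem holds for all connections if and only if $\rho\ge1/2$. For $1/4<\delta\le\rho<1/2$ it holds for a given connection if and only if its torsion vanishes. The suggestion of McKeag and Safarov turns out to be true without torsion and false with torsion.

\section{Symbols}

Throughout, $(\rho,\delta)$ satisfies \eqref{range}, and $\kappa=\max\{\delta,1-\rho\}<1$. The manifold $X$ has dimension $d$ and carries a connection $\nabla$ with curvature $R$ and torsion $T$. We allow $T\ne0$ until Section \ref{triangles}. The Hermitian vector bundles $E,F,F'$ over $X$ carry arbitrary connections.

In a chart we write vectors as columns and covectors as rows, and put $\jp\xi=(1+|\xi|^2)^{1/2}$. For a $d\times d$ matrix function $M$ let $V_M=(\xi M)\cdot\partial_\xi$. If $\Gamma_j$ are the connection matrices, the horizontal lift of $\partial_{x_j}$ to $T^*X$ is
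\[
H_j=\partial_{x_j}+V_{\Gamma_j}.
\]
For a word $I=(i_1,\dots,i_k)$ put $|I|=k$ and $H_I=H_{i_1}\cdots H_{i_k}$.

\begin{Definition}[cf.\ \cite{Sa}]
A smooth section $a$ of the pull-back of ${\rm Hom}(E,F)$ to $T^*X$ is a {\bf symbol} of class $\Sy m$ if, in all charts and trivializations and locally uniformly in $x$,
\[
|\partial_\xi^\alpha H_Ia(x,\xi)|\le C_{\alpha,I}\jp\xi^{m+\delta|I|-\rho|\alpha|}.
\]
\end{Definition}

The order of the derivatives is irrelevant, since $[\partial_{\xi_l},H_j]$ is a combination of the $\partial_{\xi_k}$ with coefficients depending on $x$. In a chart, $\Sy m$ is contained in H\"ormander's class of order $m$ and type $(\rho,\kappa)$. The two coincide if $\rho+\delta\ge1$, and then we have the symbols of \cite{Pf}. We write ${\rm S}^{-\infty}=\bigcap_m\Sy m$.

Our assertions are local, so we prove them in the {\bf local model}: $X=\R^d$, the bundles are trivial, all connection matrices have compact support, and the symbol estimates are uniform in $x$. Multiplication by cut-off functions produces such a model near any point, and it preserves the condition $T=0$. In the model, a coefficient that does not depend on $\xi$ is called smooth if it is bounded with all its derivatives.

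For matrix functions of $x$ put $\nabla_jM=\partial_{x_j}M+[\Gamma_j,M]$. Then
\begin{equation}\label{brackets}
[V_M,V_{M'}]=V_{[M,M']},\qquad [H_j,V_M]=V_{\nabla_jM},\qquad [H_i,H_j]=V_{R_{ij}} .
\end{equation}
So for $k=|I|\ge2$ the commutator $H_{[I]}=[H_{i_1},[H_{i_2},\dots,H_{i_k}]\dots]$ equals $V_{R_I}$, where $R_I=\nabla_{i_1}\cdots\nabla_{i_{k-2}}R_{i_{k-1}i_k}$. For $I=(i)$ we put $H_{[I]}=H_i$. Let $\fh_k$ be the module over the smooth functions of $x$ generated by the $R_I$ with $2\le|I|\le k$. In particular $\fh_0=\fh_1=0$.

\begin{Lemma}\label{holonomy}
We have $\nabla_j\fh_k\subset\fh_{k+1}$ and $[\fh_k,\fh_l]\subset\fh_{k+l}$. The matrices $(\nabla^{k-2}R)(\partial_{i_1},\dots,\partial_{i_k})$ lie in $\fh_k$. For $M\in\fh_k$ the field $V_M$ is a combination of the $H_I$, $|I|\le k$, with smooth coefficients.
\end{Lemma}

\begin{proof}
By the Jacobi identity, $[H_{[I]},H_{[I']}]$ is a linear combination of commutators $H_{[I'']}$ with $|I''|=|I|+|I'|$. With \eqref{brackets} this gives the two inclusions. The matrix $(\nabla^{k-2}R)(\partial_{i_1},\dots,\partial_{i_k})$ differs from $R_I$ by an element of $\fh_{k-1}$, by induction on $k$. The last claim follows by expanding the commutators.
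\end{proof}

Thus $V_M$ raises the order of a symbol by at most $k\delta$ if $M\in\fh_k$. For an arbitrary matrix the bound is $1-\rho$.

\section{Amplitudes}

We work in the local model, with an additional variable $u\in\R^{nd}$, where $n=1$ or $2$. It ranges over a small ball, which we shrink when necessary, independently of the symbols.

\begin{Definition}
A function $p(x,u,\xi)$ is an {\bf amplitude} of class $\cA^m$ if the following holds.
\begin{itemize}
\item[(A1)] With $(x,u)$ as base variable, $p$ lies in H\"ormander's class of type $(\rho,\kappa)$ and some order.
\item[(A2)] For all $I,\beta$ there is $N$ such that for every $\alpha$
\[
|\partial_\xi^\alpha\partial_u^\beta H_Ip|\le C_{\alpha,\beta,I}\jp\xi^{m+\delta|I|+\delta|\beta|-\rho|\alpha|}\bigl(1+\jp\xi^\rho|u|\bigr)^N .
\]
\end{itemize}
Replacing $\delta|\beta|$ by $\rho|\beta|$ defines a larger class $\tilde\cA^m$.
\end{Definition}

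Symbols are amplitudes, and the restriction of an amplitude to $u=0$ is a symbol. Orders add under multiplication. Smooth functions of $(x,u)$ have order $0$, and $\xi_j$ has order $1$. The fields $H_j$ and $\partial_{u_j}$ raise the order by $\delta$, and $\partial_{\xi_j}$ lowers it by $\rho$. Multiplication by $u_j$ maps $\cA^m$ to $\cA^{m-\delta}$: either the factor survives differentiation, and $|u|\le\jp\xi^{-\rho}(1+\jp\xi^\rho|u|)$, or it absorbs one $u$-derivative.

Next we describe substitutions which preserve $\cA^m$. Consider vector fields
\[
Z=\sum c_iH_i+\sum c'_j\partial_{u_j}+V_M
\]
whose coefficients $c,c',M$ are smooth functions of $(x,u)$. Let $\sum u^\gamma M_\gamma(x)$ be the Taylor series of $M$ at $u=0$. For $s\ge1$ we write $Z\in\fL_s$ if $M_\gamma\in\fh_{|\gamma|+s}$ for all $\gamma$. We write $Z\in\fL_0$ if this holds with $s=0$, and in addition $c=O(|u|)$ and $c'=O(|u|^2)$.

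Give $f(x)u^\gamma H_i$ and $f(x)u^\gamma\partial_{u_j}$ the weight $1-|\gamma|$, and give $u^\gamma V_M$ with $M\in\fh_k$ the weight $k-|\gamma|$. By \eqref{brackets} and Lemma \ref{holonomy}, the bracket of two such monomials is a sum of monomials whose weights are at most the sum of the two weights. Hence
\begin{equation}\label{filtered}
[\fL_s,\fL_t]\subset\fL_{s+t}\qquad(s\ge0,\ t\ge1).
\end{equation}

\begin{Definition}
Let $\Phi(x,u,\xi)=(y(x,u),u'(x,u),\xi g(x,u))$ be smooth, with $y(x,0)=x$, $u'=u+O(|u|^2)$ and $g(x,0)=1$. We call $\Phi$ {\bf admissible} if $\Phi_*\fL_1\subset\fL_1$. Here $Z(p\circ\Phi)=((\Phi_*Z)p)\circ\Phi$.
\end{Definition}

\begin{Lemma}\label{admissible}
\begin{enumerate}
\item[(i)] Time-one flows of fields in $\fL_0$ are admissible, and so are compositions of admissible maps. A map $\Phi$ of the above form is admissible if, for each $k$, its components $y,u',g$ agree with those of an admissible map up to $O(|u|^k)$.
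\item[(ii)] If $\Phi$ is admissible and $p\in\cA^m$, then $p\circ\Phi\in\cA^m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\Phi$ be the time-one flow of $Y\in\fL_0$. The Taylor series of $\Phi_*Z$ is $e^{-{\rm ad}\,Y}Z$. Only finitely many terms contribute to each coefficient, because $Y$ raises the order of vanishing at $u=0$. Now use \eqref{filtered}. The claim on compositions is clear. The last claim holds because each Taylor coefficient of $\Phi_*Z$ depends on a finite jet of $\Phi$.

(ii) We first show that $Z\in\fL_1$ maps $\cA^m$ to $\cA^{m+\delta}$. Only (A2) for $V_Mp$ needs proof. Given $I,\beta$, choose an integer $k\ge|\beta|+1/\rho$ and write
\[
V_Mp=\sum_{|\gamma|<k}u^\gamma V_{M_\gamma}p+\sum_{|\gamma|=k}u^\gamma q_\gamma,\qquad q_\gamma\in\cA^{m+1}.
\]
By Lemma \ref{holonomy}, a term of the first sum has order $m+(|\gamma|+1)\delta-|\gamma|\delta=m+\delta$. In the second sum at least $1/\rho$ factors $u_j$ survive the application of $\partial_u^\beta$. Their product is $O(\jp\xi^{-1}(1+\jp\xi^\rho|u|)^k)$, which gives (A2).

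Now $\partial_u^\beta H_I(p\circ\Phi)=(Z_1\cdots Z_kp)\circ\Phi$, with $k=|\beta|+|I|$ and $Z_i\in\fL_1$. Since $\Phi$ is linear in $\xi$, $\jp{\xi g}\asymp\jp\xi$ and $|u'|\asymp|u|$, (A2) follows for $p\circ\Phi$. Condition (A1) follows from the chain rule and $\kappa\ge1-\rho$.
\end{proof}

\begin{Example}\label{geodesic}
Let $u=v$ or $u=(v,w)$, and let $P_v$ be parallel transport along $t\mapsto\exp_x(tv)$, $0\le t\le1$. The field $\sum_jv^j(H_j-(\Gamma_jv)\cdot\partial_v)$ lies in $\fL_0$. Its time-one flow $G$ replaces $(x,v,\xi)$ by $(\exp_xv,P_vv,\xi P_v^{-1})$. So $G$ is admissible, and for $a\in\Sy m$
\[
(a\circ G)(x,v,\xi)=a(\exp_xv,\xi P_v^{-1})\in\cA^m .
\]
\end{Example}

We now turn amplitudes into symbols. Write $u=(u_1,\dots,u_n)$ and $\zeta=(\zeta_1,\dots,\zeta_n)$ with blocks in $\R^d$. A {\bf compound amplitude} of order $m$ is a finite sum of products
\[
q(x,u,\zeta)=J(x,u)\prod_{j=1}^np_j(x,u,\zeta_j),\qquad p_j\in\cA^{m_j},\quad\sum m_j\le m,
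\]
where $J$ is smooth and has compact support in $u$. For $0\le t\le1$ put
\[
\cI_t(q)(x,\xi)=(2\pi)^{-nd}\iint e^{-i\theta u}q(x,u,\xi+t\theta_1,\dots,\xi+t\theta_n)\,du\,d\theta .
\]
This iterated integral converges by (A1). Let $\cI=\cI_1$ and $\Box=-i\sum_j\partial_{u_j}\cdot\partial_{\zeta_j}$.

We shall use an elementary estimate. Let $r\ge1$, and let $f(u,\theta)$ be a test function with $|\partial_\theta^\alpha\partial_u^\beta f|\le C_\alpha r^{|\alpha|}\jp u^N$ for $|\beta|\le2d+2$ and all $\alpha$. Then
\begin{equation}\label{basic}
\Bigl|\iint e^{-i\theta u}f\,du\,d\theta\Bigr|\le Cr^{N+2d},
\end{equation}
where $C$ depends only on $N$ and, linearly, on finitely many $C_\alpha$. To see this, integrate by parts with $\jp\theta^{-2d-2}(1-\Delta_u)^{d+1}$, and then with $\jp{u/r}^{-2l}(1-r^{-2}\Delta_\theta)^l$ for $2l>N+2d$.

\begin{Proposition}\label{reduction}
If $q$ is a compound amplitude of order $m$, then $\cI_t(q)$ is bounded in $\Sy m$ for $0\le t\le1$. This remains true for factors in $\tilde\cA^{m_j}$. For factors in $\cA^{m_j}$, the function $c_k=\frac1{k!}\Box^kq|_{u=0,\,\zeta_j=\xi}$ lies in $\Sy{m-k(\rho-\delta)}$, and
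\begin{equation}\label{expansion}
\cI(q)-\sum_{k<N}c_k=\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,\cI_t(\Box^Nq)\,dt\in\Sy{m-N(\rho-\delta)} .
\end{equation}
\end{Proposition}

\begin{proof}
Let $Z=z(x)\cdot\partial_x+V_{M(x)}$, acting on $q$ by the Leibniz rule. Write $\xi=\zeta_j-t\theta_j$ in the coefficient of $V_M$ and integrate by parts in $u$. This gives
\begin{equation}\label{derivative}
Z\,\cI_t(q)=\cI_t\Bigl(Zq+it\sum_{j,k,l}M^k_l\,\partial_{u_j^k}\partial_{\zeta_{j,l}}q\Bigr),\qquad
\partial_\xi\cI_t(q)=\cI_t\Bigl(\sum_j\partial_{\zeta_j}q\Bigr).
\end{equation}
The operator $\partial_u\partial_\zeta$ does not raise the order, even in $\tilde\cA$. So for the first claim it suffices to prove $|\cI_t(q)|\le C\lambda^m$, where $\lambda=\jp\xi$ and $t>0$.

Insert a cut-off $\chi(t\theta/\lambda)$, where $\chi(\theta)=1$ for $|\theta|\le1/4$ and $\chi(\theta)=0$ for $|\theta|\ge1/2$. On the support of $1-\chi$ we have $|\theta|\ge\lambda/4$ and $\jp{\xi+t\theta_j}\le5|\theta|$. By (A1), each integration by parts in $u$ gains $|\theta|^{\kappa-1}$. So this {\em far part} is $O(\lambda^{-\infty})$. On the support of $\chi$ we have $\jp{\xi+t\theta_j}\asymp\lambda$. In the variables $\lambda^\rho u$ and $\lambda^{-\rho}\theta$, (A2) allows us to apply \eqref{basic} with $r=1$, and we get $O(\lambda^m)$.

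Finally $\partial_t\cI_t(q)=\cI_t(\Box q)$ and $\cI_0(q)=q|_{u=0,\,\zeta_j=\xi}$. For factors in $\cA$, the operator $\Box$ lowers the order by $\rho-\delta$. Taylor's formula in $t$ gives \eqref{expansion}.
\end{proof}

\section{The operator map and the symbol map}

A cut-off function is a smooth function $\psi$ on $TX$ which equals $1$ near the zero section and is supported in a neighborhood on which $\exp$ is a fiberwise diffeomorphism. Let $\tau_v$ denote parallel transport in $E$ or $F$ along $t\mapsto\exp_x(tv)$. As in \cite{Pf} we put
\[
\Op_\psi(a)f(x)=(2\pi)^{-d}\int_{T_x^*X}\int_{T_xX}e^{-i\xi v}a(x,\xi)\,\psi(v)\,\tau_v^{-1}f(\exp_xv)\,dv\,d\xi .
\]
This operator maps test sections continuously to smooth sections. Since $\rho>0$, the distribution $k_a(x,v)=(2\pi)^{-d}\int e^{-i\xi v}a(x,\xi)\,d\xi$ is smooth for $v\ne0$. Hence the kernel of $\Op_\psi(a)$ is smooth off the diagonal, and a change of $\psi$ adds an operator with smooth kernel. Such operators form the space $\Psi^{-\infty}$. We usually omit $\psi$, and define
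\[
\Ps m=\Op(\Sy m)+\Psi^{-\infty}.
\]
By a partition of unity, membership in $\Ps m$ is a local property of the kernel. The classes $\Psi^m_{1,0}$ are the classical ones \cite{Pf,Sa}, and they are contained in $\Ps m$.

In the local model let $p(x,v,\xi)$ be a matrix of compound amplitudes with $n=1$. Let $\Op[p]$ be the operator obtained by putting $p$ in place of $a\psi$. Fourier inversion, applied to $\psi(v)\tau_v^{-1}f(\exp_xv)$, gives
\begin{equation}\label{amplitude}
\Op[p]=\Op_\psi(\cI(p))\qquad\text{if $\psi=1$ on the support of $p$.}
\end{equation}
In particular, inserting a smooth factor into the kernel does not lead out of $\Ps m$.

The {\bf normal symbol} of $A\in\Ps m$ is defined, for $\xi\in T_x^*X$ and $e\in E_x$, by
\[
\sigma_A(x,\xi)e=(Af)(x),\qquad f(\exp_xv)=\psi(v)\,e^{i\xi v}\,\tau_ve .
\]

\begin{Theorem}\label{symbolmap}
The maps $\sigma$ and $\Op$ induce mutually inverse isomorphisms between $\Ps m/\Psi^{-\infty}$ and $\Sy m/{\rm S}^{-\infty}$. These do not depend on $\psi$.
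\end{Theorem}

\begin{proof}
By Fourier transformation, $\Op$ maps ${\rm S}^{-\infty}$ to $\Psi^{-\infty}$ and $\sigma$ maps $\Psi^{-\infty}$ to ${\rm S}^{-\infty}$. The symbol of $\Op_\psi(a)$, computed with a cut-off $\psi'$, is $\cI(\psi\psi'a)$. In \eqref{expansion} we have $c_0=a$ and $c_k=0$ for $k\ge1$. Moreover $\Box^N(\psi\psi'a)$ has order $m-N\rho$, since $a$ does not depend on $v$. Hence $\sigma_{\Op(a)}-a\in{\rm S}^{-\infty}$. The map induced by $\Op$ is surjective by definition, and the claim follows.
\end{proof}

\section{The adjoint}

Fix a smooth positive density on $X$. In the integral defining $(\Op(a)f,f')_{L^2}$, call the variables $y,v',\eta$ and substitute
\[
(y,v',\eta)=(\exp_xv,\,-P_vv,\,\xi P_v^{-1}).
\]
Then $\exp_yv'=x$ and $\eta v'=-\xi v$, and the Jacobian is $1$ at $v=0$. We obtain
\begin{equation}\label{adjointformula}
\Op(a)^*=\Op\bigl[J_1\,(a^*\circ G)\,J_2\bigr],
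\end{equation}
where $J_1,J_2$ are smooth matrices in $(x,v)$ which equal the identity at $v=0$, and $J_1$ has compact support in $v$. Here and below, substitutions are first made for symbols with bounded support in $\xi$. The general case follows by letting $\epsilon\to0$ in $\chi(\epsilon\xi)a$, which converges to $a$ in $\Sy{m+1}$.

Example \ref{geodesic}, Proposition \ref{reduction} and \eqref{amplitude} now prove the following.

\begin{Theorem}\label{adjoint}
If $A\in\Ps m$, then $A^*\in\Ps m$ and $\sigma_{A^*}-\sigma_A^*\in\Sy{m-(\rho-\delta)}$.
\end{Theorem}

In particular both $A$ and $A^*$ preserve smoothness. So the product of $A$ with a smoothing operator, in either order, is smoothing if one factor is properly supported.

\section{Geodesic triangles}\label{triangles}

Let $u=(v,w)$. The double exponential map $h$ is defined by
\[
\exp_xh(x,u)=\exp_y(P_vw),\qquad y=\exp_xv .
\]
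In this section $T=0$. We want to transform $h$ into $v+w$ by admissible maps.

Define {\bf monomials} recursively. The vectors $v$ and $w$ are monomials. If $z_1,\dots,z_k,z$ are monomials and $k\ge2$, then so is
\[
(\nabla^{k-2}R)(z_1,\dots,z_k)\,z .
\]
Here $z_{k-1},z_k$ are the two skew arguments of $R$, and the tensor is evaluated at $x$. Each monomial is a homogeneous vector-valued polynomial in $u$. Let $\cT$ be the real span of the monomials. Let $\cN$ be the real Lie algebra generated by the matrices $(\nabla^{k-2}R)(z_1,\dots,z_k)$ with $z_i\in\cT$. Both spaces are graded by the degree in $u$, and $\cN\cT\subset\cT$. By Lemma \ref{holonomy}, an element of $\cN$ of degree $k$ has its coefficients in $\fh_k$.

\begin{Lemma}\label{taylor}
We have $h=v+w+O(|u|^3)$, and all homogeneous Taylor components of $h$ lie in $\cT$.
\end{Lemma}

\begin{proof}
Use normal coordinates $z$ at $x$ and a frame which is parallel along the rays from $x$. Let $\vartheta$ be the dual coframe, $\omega$ the connection form and $\mathcal E$ the Euler field. Then $\vartheta(\mathcal E)=z$ and $\omega(\mathcal E)=0$. Contracting the structure equations with $\mathcal E$ gives
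\[
L_{\mathcal E}\vartheta=dz+\omega z,\qquad L_{\mathcal E}\omega=R_z(z,\vartheta),\qquad
R_z\sim\sum_j\frac1{j!}(\nabla^jR)(z,\dots,z,\cdot,\cdot).
\]
The Lie derivative $L_{\mathcal E}$ multiplies a one-form with coefficients of degree $k$ by $k+1$. So these equations determine the Taylor series of $\vartheta$ and $\omega$ recursively. It follows that the Taylor components of $\vartheta_z(z')$ and $\omega_z(z')z''$ are combinations of monomials formed from $z,z',z''$. Also $\vartheta_z=1+O(|z|^2)$, so the same is true of $\vartheta_z^{-1}(z')$.

The geodesic $z(s)=h(x,v,sw)$ and its velocity $\pi(s)$ in the frame satisfy
\[
\dot z=\vartheta_z^{-1}\pi,\qquad\dot\pi=-\omega_z(\dot z)\pi,\qquad z(0)=v,\quad\pi(0)=w .
\]
The nonlinear terms are at least cubic. By induction on the degree in $u$, each Taylor component of $z(s)$ and $\pi(s)$ is a polynomial in $s$ with coefficients in $\cT$.
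\end{proof}

\begin{Lemma}\label{bianchi}
We have $\cN\cT\subset\cN v+\cN w$. In particular every element of $\cT$ that is homogeneous of degree $>1$ lies in $\cN v+\cN w$.
\end{Lemma}

\begin{proof}
We show $Nz\in\cN v+\cN w$ for all $N\in\cN$, by induction on the degree of the monomial $z$. For $z=v,w$ there is nothing to prove. Otherwise $z=Q(z_1,z_2)z_3$, where $Q$ is a covariant derivative of $R$ whose differentiation arguments are filled with monomials. Since $T=0$, the first Bianchi identity holds for $R$, and hence for $Q$. Therefore
\begin{align*}
Nz&=[N,Q(z_1,z_2)]z_3+Q(z_1,z_2)Nz_3\\
&=[N,Q(z_1,z_2)]z_3-Q(z_2,Nz_3)z_1-Q(Nz_3,z_1)z_2 .
\end{align*}
The three matrices in the last line belong to $\cN$, and $z_1,z_2,z_3$ have smaller degree than $z$.
\end{proof}

Two smooth matrices $g_1,g_2$ in $(x,u)$, equal to $1$ at $u=0$, define maps
\begin{equation}\label{pair}
\phi(x,u)=(x,g_1v,g_2w),\qquad\Phi_i(x,u,\xi)=(\phi(x,u),\xi g_i^{-1}),\quad i=1,2 .
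\end{equation}
Near $u=0$ such pairs form a group under composition. The map $\Phi_1$ preserves $\xi v$, and $\Phi_2$ preserves $\xi w$.

\begin{Proposition}\label{straighten}
Let $h'=v+w+O(|u|^3)$ be a smooth function of $(x,u)$ whose Taylor components lie in $\cT$; for instance $h'=h$. Then there are $g_1,g_2$ such that $h'\circ\phi=v+w$ and $\Phi_1,\Phi_2$ are admissible.
\end{Proposition}

\begin{proof}
Suppose that we have a pair with admissible $\Phi_1,\Phi_2$, such that the Taylor components of $h'\circ\phi$ lie in $\cT$ and $h'\circ\phi=v+w+O(|u|^{k+1})$. For $k=2$ the identity will do. By Lemma \ref{bianchi}, the component of degree $k+1$ is $-N_1v-N_2w$, with $N_i\in\cN$ of degree $k$. Put
\[
Y=(N_1v)\cdot\partial_v+(N_2w)\cdot\partial_w .
\]
The time-one flows of $Y$, $Y-V_{N_1}$ and $Y-V_{N_2}$ have the form \eqref{pair}, with matrices $1+O(|u|^k)$. The last two fields lie in $\fL_0$, so their flows are admissible. Compose the given pair with this one. The Taylor series of $h'\circ\phi$ is then replaced by its image under $e^Y$, which is $v+w+O(|u|^{k+2})$. Its components still lie in $\cT$, because $Y$ acts on a monomial by replacing one occurrence of $v$ or $w$ at a time by $N_1v$ or $N_2w$.

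This step changes $g_1,g_2$ by $O(|u|^k)$. So their Taylor series stabilize, and Borel's lemma realizes the limits by smooth matrices. For this pair, $h'\circ\phi=(1+F_1)v+(1+F_2)w$ with matrices $F_i$ vanishing to infinite order at $u=0$. Compose with the inverse of the pair $(1+F_1,1+F_2)$. Then $h'\circ\phi=v+w$ exactly, and no Taylor coefficient has changed. By Lemma \ref{admissible}(i), $\Phi_1$ and $\Phi_2$ are admissible.
\end{proof}

\section{Product expansions}

We first write down the series in question. For a symbol $b$ put
\[
\tilde b(x,v,\eta)=\tau_v^{-1}\,b(\exp_xv,\eta P_v^{-1})\,\tau_v,\qquad\nabla^\alpha b=\partial_v^\alpha\tilde b\,|_{v=0}.
\]
Let $\Omega(x,u)=\tau_v^{-1}\tau_{P_vw}^{-1}\tau_h$ be the holonomy of $E$ around the geodesic triangle. Define polynomials in $\xi$ by
\[
p_{\beta\gamma}(x,\xi)=\partial_v^\beta\partial_w^\gamma\bigl(e^{i\xi(h-v-w)}\Omega\bigr)\big|_{u=0},
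\]
and consider
\begin{equation}\label{series}
\sum_{\alpha,\beta,\gamma}\frac{(-i)^{|\alpha|+|\beta|+|\gamma|}}{\alpha!\,\beta!\,\gamma!}\,
(\partial_\xi^{\alpha+\beta}a)\,(\partial_\xi^\gamma\nabla^\alpha b)\,p_{\beta\gamma}.
\end{equation}
Let $Q_{l,j}$ be the sum of the terms with $|\alpha|+|\beta|+|\gamma|=l$, where only the part of $p_{\beta\gamma}$ of degree $j$ is kept. If $T=0$, then $Q_{l,j}=0$ unless $3j\le l$. Put $C_k=\sum_jQ_{k+j,j}$. Thus $C_0=ab$ and $C_1=-i\sum_j\partial_{\xi_j}a\,\nabla_jb$. Estimating the factors separately shows that \eqref{series} is an asymptotic series only when $\rho>1/3$.

\begin{Theorem}\label{product}
Let $T=0$ and assume \eqref{range}. Let $B\in\Ps{m'}$ act from $E$ to $F$, let $A\in\Ps m$ act from $F$ to $F'$, and let one of them be properly supported. Then
\[
AB\in\Ps{m+m'} .
\]
With $a=\sigma_A$ and $b=\sigma_B$ we have, for all $l,j,N$,
\[
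Q_{l,j}\in\Sy{m+m'-(l-j)(\rho-\delta)},\qquad
\sigma_{AB}-\sum_{k<N}C_k\in\Sy{m+m'-N(\rho-\delta)} .
\]
\end{Theorem}

\begin{proof}
The operators are pseudolocal, and smoothing factors contribute smoothing terms. So we may work in the local model with cut-offs of small support. For later use let $A=\Op[p]$, where $p$ is any amplitude of order $m$ with small support in $v$. Here $p=a\psi$. Let $B=\Op_\psi(b)$. Transport the integration variables of $B$ from $\exp_xv$ back to $x$. This gives
\begin{multline*}
ABf(x)=(2\pi)^{-2d}\int e^{-i\zeta v-i\eta w}\,p(x,v,\zeta)\,\tilde b(x,v,\eta)\,\Omega(x,u)\,\psi(P_vw)\\
\times\tau_h^{-1}f(\exp_xh)\,du\,d\zeta\,d\eta .
\end{multline*}
Take $g_1,g_2$ from Proposition \ref{straighten}, and replace $(v,w,\zeta,\eta)$ by $(g_1v,g_2w,\zeta g_1^{-1},\eta g_2^{-1})$. The phase is unchanged, and $h$ becomes $v+w$. Fourier inversion gives
\begin{equation}\label{composition}
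AB=\Op_{\psi_1}(\cI(q)),
\end{equation}
where $\psi_1$ is a larger cut-off function. The entries of $q$ are finite sums of products
\begin{equation}\label{q}
J(x,u)\,(p'\circ\Phi_1)(x,u,\zeta)\,(b'\circ G\circ\Phi_2)(x,u,\eta),
\end{equation}
with entries $p'$ of $p$ and $b'$ of $b$. The smooth factors $J$ contain the Jacobian, the cut-offs and the parallel transports. By Lemma \ref{admissible}, $q$ is a compound amplitude of order $m+m'$. Proposition \ref{reduction} shows that $AB\in\Ps{m+m'}$, and gives the asserted expansion with $c_k=\frac1{k!}\Box^kq|_{u=0,\,\zeta=\eta=\xi}$ in place of $C_k$.

It remains to identify $c_k$. Undoing the substitution gives
\begin{equation}\label{direct}
\cI(q)(x,\xi)=\iint k_a(x,v)\,k_{\tilde b}(x,v,w)\,\Omega(x,u)\,\psi(v)\psi(P_vw)\,e^{i\xi h}\,dv\,dw ,
\end{equation}
where $k_{\tilde b}$ is formed with respect to $\eta$. Suppose that $a,b$ are homogeneous polynomials in $\xi$, of degrees $\mu,\mu'$. Then $k_ak_{\tilde b}$ is supported at $u=0$, and Taylor's formula turns \eqref{direct} into the finite sum \eqref{series}. Its component of degree $\mu+\mu'-k$ is $C_k$. On the other hand, $q$ is a homogeneous polynomial in $(\zeta,\eta)$. So \eqref{expansion} terminates, and the same component is $c_k$. Both $c_k$ and $C_k$ are bidifferential operators in $(a,b)$, and fiberwise polynomials realize every finite jet. Hence $c_k=C_k$ for all $a,b$.

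Finally, replace $h$ in \eqref{direct} by $v+w+s(h-v-w)$ with $s\in\R$. Proposition \ref{straighten} still applies, and the same argument shows
\[
\sum_js^jQ_{k+j,j}\in\Sy{m+m'-k(\rho-\delta)} .
\]
Since $s$ is arbitrary, each $Q_{k+j,j}$ lies in this class.
\end{proof}

\begin{Note}\label{safarov}
Let $\delta<\rho$. By Theorem \ref{product}, the terms of \eqref{series} with $|\alpha|+|\beta|+|\gamma|=l$ add up to a symbol of order $m+m'-\frac23l(\rho-\delta)$. Grouped in this way, \eqref{series} is always an asymptotic expansion of $\sigma_{AB}$. The kernels in \cite{Sa,MS} contain an additional smooth weight, equal to $1$ on the diagonal. By \eqref{amplitude} this does not change the classes. In the proof it only multiplies $\Omega$ by a smooth function, and \eqref{series} then becomes the series of \cite[Theorem 3.7]{MS}. This confirms \cite[Remark 3.8]{MS} for torsion-free connections.
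\end{Note}

\section{Continuity and ellipticity}

\begin{Theorem}\label{sobolev}
Let $T=0$ and assume \eqref{range}. Every $A\in\Ps m$ is continuous from $H^s_{\rm comp}$ to $H^{s-m}_{\rm loc}$, for all $s\in\R$.
\end{Theorem}

By Theorem \ref{product} we may compose with classical elliptic operators and assume $m=s=0$. By \eqref{amplitude} the matrix entries of $A$ are scalar operators of order zero. So we may assume $A=\Op_\psi(a)$ with scalar $a$, in the local model. Enlarging the symbol class, we also assume $0<\delta=\rho<1$. We write $\|\cdot\|$ for the operator norm on $L^2(\R^d)$. By Schur's test, a kernel bounded by $1$ and supported at bounded distance from the diagonal has norm at most $C$.

Fix an integer $K\ge1/\rho$. For $\lambda\ge1$ let $\cZ_\lambda=\{Z_1,\dots,Z_e\}$ consist of the fields
\[
\lambda^{-\rho|I|}H_{[I]}\quad(1\le|I|\le K),\qquad\lambda^{\rho-1}\xi_i\partial_{\xi_j}\quad(1\le i,j\le d).
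\]
A commutator $H_{[I]}$ with $|I|>K$ is of the form $V_M$, and then $\lambda^{-\rho|I|}\le\lambda^{\rho-1}$. Together with \eqref{brackets} and the Jacobi identity this gives
\begin{equation}\label{closed}
[Z_i,Z_j]=\sum_kc_{ij}^k(x)Z_k
\end{equation}
with smooth coefficients. All bounds in this section are uniform in $\lambda$. Let $|a|_l$ be the largest of the sup norms of $Z_{i_1}\cdots Z_{i_k}a$ with $k\le l$.

\begin{Lemma}\label{smoothing}
Let $l\ge1$. Let $a$ be smooth, supported in $\lambda/2\le|\xi|\le2\lambda$, with $|a|_l\le1$. Then $a=\sum_{j\ge0}a_j$ uniformly, where $a_j$ is supported in $\lambda/4\le|\xi|\le4\lambda$ and $|a_j|_k\le C_k2^{j(k-l)}$ for every $k\ge0$.
\end{Lemma}

\begin{proof}
For small $t\in\R^e$ let $\Theta_t$ be the time-one flow of $\sum t_iZ_i$. It changes $|\xi|$ by a factor between $1/2$ and $2$. By \eqref{closed}, the fields $\Theta_{st}^*Z_i$ solve a linear system of differential equations in $s$, whose coefficients are smooth in $(s,t,x)$ and $O(|t|)$. So they are combinations of the $Z_k$ with a smooth coefficient matrix $1+O(|t|)$. Duhamel's formula reads
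\[
\partial_{t_i}(a\circ\Theta_t)=\Bigl(\int_0^1\Theta_{st}^*Z_i\,ds\Bigr)(a\circ\Theta_t).
\]
Inverting the coefficient matrix and iterating, we find smooth functions $f_\gamma(t,x)$ with
\[
Z_{i_1}\cdots Z_{i_k}(a\circ\Theta_t)=\sum_{|\gamma|\le k}f_\gamma\,\partial_t^\gamma(a\circ\Theta_t).
\]
Choose a test function $\varphi(t)$ with small support and integral $1$, whose moments of orders $1,\dots,l$ vanish. Put $\varphi_j(t)=2^{je}\varphi(2^jt)$ for $j\ge0$, $\varphi_{-1}=0$, and
\[
a_j=\int(\varphi_j-\varphi_{j-1})(t)\;a\circ\Theta_t\,dt .
\]
By Taylor's formula, $a\circ\Theta_t$ is the sum of a polynomial in $t$ with bounded coefficients and a remainder $O(|t|^l)$. In $Z_{i_1}\cdots Z_{i_k}a_j$ the polynomial contributes $O(2^{-jl})$, by the moment conditions. The remainder contributes $O(2^{j(k-l)})$, after the derivatives $\partial_t^\gamma$ have been moved to the other factors.
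\end{proof}

Let $\mu>0$ and $1\le r\le D$. We say that $a$ has {\bf size} $(\mu;r,D)$ if it is supported in $\lambda/C\le|\xi|\le C\lambda$ and
\[
|(\lambda^\rho\partial_\xi)^\alpha Z_{i_1}\cdots Z_{i_k}a|\le C_{\alpha,k}\,\mu\,r^{|\alpha|}D^k\qquad\text{for all }\alpha,k .
\]
In the next lemma the constants in the conclusion depend on the constants in this hypothesis, but not on $\lambda,\mu,r,D$.

\begin{Lemma}\label{square}
There is $L=L(d,\rho)$ with the following property. Let $a$ have size $(\mu;r,D)$, and put $D'=Dr^{K+1}$ and $\mu'=\mu^2D'^L$. Then there is $c$ of size $(\mu';r,D')$ with
\[
\|\Op_\psi(a)^*\Op_\psi(a)-\Op_\psi(c)\|\le C\mu' .
\]
\end{Lemma}

\begin{proof}
By \eqref{adjointformula}, \eqref{composition} and \eqref{q}, the product equals $\Op_{\psi_1}(\cI(q))$, where
\[
q=J\,(\bar a\circ G\circ\Phi_1)(a\circ G\circ\Phi_2).
\]
Let $\Phi=G\circ\Phi_i$ and $\mathcal Y=\cZ_\lambda\cup\{\lambda^{-\rho}\partial_{u_j}\}$. We claim that for $Y\in\mathcal Y$ the field $\Phi_*Y$ is a combination of elements of $\mathcal Y$, whose coefficients are polynomials of degree at most $K$ in $\lambda^\rho u$ with smooth coefficients in $(x,u)$.

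For $Y=\lambda^{\rho-1}\xi_i\partial_{\xi_j}$ this is clear. In the other cases $\Phi_*Y\in\lambda^{-\rho k}\fL_k$ with $1\le k\le K$, by admissibility and \eqref{filtered}. Only the part $V_M$ needs attention. Expand $M$ in $u$ up to degree $K-k$. Each term has the form
\[
\lambda^{-\rho k}u^\gamma V_{M_\gamma}=(\lambda^\rho u)^\gamma\,\lambda^{-\rho(k+|\gamma|)}V_{M_\gamma}.
\]
If $|\gamma|\le K-k$, then $M_\gamma\in\fh_{k+|\gamma|}$. In the remainder $|\gamma|=K-k+1$, the matrix $M_\gamma(x,u)$ is smooth, and $\lambda^{-\rho(K+1)}\le\lambda^{\rho-1}$. This proves the claim. It follows that
\begin{equation}\label{tame}
|(\lambda^\rho\partial_{\zeta,\eta})^\alpha Y_1\cdots Y_kq|\le C\mu^2r^{|\alpha|}\bigl(D\jp{\lambda^\rho u}^K\bigr)^k,\qquad Y_i\in\mathcal Y .
\end{equation}

Now use \eqref{derivative}. A field $Z\in\cZ_\lambda$ applied to $\cI(q)$ produces $Zq$, and terms $(\lambda^{-\rho}\partial_u)(\lambda^\rho\partial_{\zeta,\eta})q$ with smooth coefficients. So $(\lambda^\rho\partial_\xi)^\alpha Z_{i_1}\cdots Z_{i_k}\cI(q)=\cI(q')$, where each term of $q'$ contains at most $k$ fields from $\mathcal Y$ and at most $|\alpha|+k$ factors $\lambda^\rho\partial_{\zeta,\eta}$. Apply \eqref{basic} in the variables $\lambda^\rho u$ and $\lambda^{-\rho}\theta$, with $N=K(k+2d+2)$. By \eqref{tame},
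\[
|\cI(q')|\le C\mu^2r^{|\alpha|+k}D^{k+2d+2}r^{K(k+2d+2)+2d}\le C\mu^2r^{|\alpha|}D'^{\,k+2d+2}.
\]
Put $c=\chi(\xi/\lambda)\cI(q)$, where $\chi$ is supported in an annulus and equals $1$ on a sufficiently wide one. Then $c$ has size $(\mu^2D'^{\,2d+2};r,D')$.

Two errors remain. Where $\chi(\xi/\lambda)\ne1$, we have $|\zeta-\xi|\ge(\lambda+|\xi|)/C$ on the support of $q$. Each $H_j$ and each $V_M$ is $\lambda^\kappa$ times a smooth combination of fields in $\cZ_\lambda$. So a $u$-derivative of $q$ costs at most $D\lambda^\kappa$. Integrating by parts $L_1$ times in $u$, with $L_1\ge3d/(1-\kappa)$, gives
\[
\int|\cI(q)-c|\,d\xi\le C\mu^2D^{L_1}\lambda^{3d-(1-\kappa)L_1}\le C\mu^2D^{L_1}.
\]
This bounds the kernel of $\Op_{\psi_1}(\cI(q)-c)$. The kernel of $\Op_{\psi_1}(c)-\Op_\psi(c)$ vanishes near the diagonal. Integrating by parts $L_2\ge d/\rho$ times in $\xi$ bounds it by $C\mu^2D'^{\,2d+2}r^{L_2}$. Take $L=2d+2+L_1+L_2$.
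\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Fix $n$ with $2^n\ge n(K+1)+2$. The integer $l$ will be chosen below. Let $\nu(\Lambda)-1$ be the supremum of $\|\Op(a)\|$ over all $\lambda\in[1,\Lambda]$ and all $a$ as in Lemma \ref{smoothing}. The trivial kernel bound gives $\nu(\Lambda)\le C\Lambda^d$. We show that $\nu$ is bounded.

Decompose such an $a$ by Lemma \ref{smoothing}. We may assume that $\lambda$ is large. On $|\xi|\asymp\lambda$ we have
\[
\lambda^\rho\partial_{\xi_k}=\sum_i\frac{\lambda\xi_i}{|\xi|^2}\,\lambda^{\rho-1}\xi_i\partial_{\xi_k},
\]
so $a_j$ has size $(2^{-jl};2^j,2^j)$. Starting from $b_0=a_j$, apply Lemma \ref{square} $n$ times. We get symbols $b_k$ of size $(\mu_k;2^j,D_k)$, where
\[
D_k=2^{j(1+k(K+1))},\qquad\mu_k=2^{j(E_k-2^kl)},
\]
and the numbers $E_k$ depend only on $k,d,\rho$. They satisfy
\[
(\|\Op(b_k)\|+\mu_k)^2\le C(\|\Op(b_{k+1})\|+\mu_{k+1}).
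\]
Cut $b_n$ into boundedly many dyadic pieces. Their frequencies are comparable to $\lambda$, so the definition of $\nu$ gives $\|\Op(b_n)\|\le C\nu(C\lambda)\mu_nD_n^l$. By the choice of $n$ we have $\mu_nD_n^l\le2^{j(E_n-l)}$. Now fix an integer $l\ge E_n+1$. Then
\[
\|\Op(a_j)\|^{2^n}\le C\,2^{-j}\,\nu(C\lambda).
\]
Taking roots and summing over $j$ gives $\nu(\Lambda)\le C\nu(C\Lambda)^{1/2}$. After $k$ iterations we have $\nu(\Lambda)\le C^2\nu(C^k\Lambda)^{2^{-k}}$. Let $k\to\infty$ and use the polynomial bound. It follows that $\nu(\Lambda)\le C^2$.

Finally decompose $a\in{\rm S}^0_{\rho,\rho}$ dyadically in $\xi$. The low-frequency piece gives a bounded operator. The piece at frequency $\lambda=2^k$ has $|\cdot|_l\le C$, so the corresponding operators $A_\lambda$ are uniformly bounded. The phase $\xi\exp_x^{-1}(y)$ of the kernel of $A_\lambda$ has gradients of size $\asymp\lambda$ both in $x$ and in $y$. A derivative of the amplitude costs only $\lambda^\kappa$. Integration by parts in the intermediate variable therefore gives
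\[
\|A_\lambda^*A_{\lambda'}\|+\|A_\lambda A_{\lambda'}^*\|\le C\max\{\lambda,\lambda'\}^{-1}
\]
unless $\lambda\asymp\lambda'$. The Cotlar--Stein lemma completes the proof.
\end{proof}

The ellipticity criterion of \cite{Pf} now extends to all $\delta<\rho$.

\begin{Corollary}
Let $T=0$, $0\le\delta<\rho\le1$ and $A\in\Ps m$. Then $A$ has a two-sided parametrix in $\Ps{-m}$ if and only if, locally uniformly in $x$, the symbol $\sigma_A$ is invertible for large $\xi$ and $|\sigma_A^{-1}|\le C\jp\xi^{-m}$. If in this case $X$ is compact, then $A:H^s\to H^{s-m}$ is Fredholm.
\end{Corollary}

\begin{proof}
If $B$ is a parametrix, then $\sigma_A\sigma_B-1$ and $\sigma_B\sigma_A-1$ have negative order by Theorem \ref{product}. This gives the condition. Conversely, cut off $\sigma_A^{-1}$ for small $\xi$. By the quotient rule the result $b$ lies in $\Sy{-m}$. Then $A\Op(b)-1$ and $\Op(b)A-1$ have order $\delta-\rho$. The two Neumann series can be summed asymptotically in the usual way, since the cut-offs $\chi(\epsilon\xi)$ are bounded in ${\rm S}^0_{1,0}$. This gives a right and a left parametrix, which agree modulo $\Psi^{-\infty}$. The Fredholm property follows from Theorem \ref{sobolev} and Rellich's theorem.
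\end{proof}

\section{Connections with torsion}

We now allow $T\ne0$. In normal coordinates $\Gamma_0(v,w)=\frac12T(v,w)$ at the center, so
\begin{equation}\label{htorsion}
h=v+w-\tfrac12T(v,w)+O(|u|^3).
\end{equation}
We can still write $h=(1+N_1)v+(1+N_2)w$ with smooth matrices $N_i=O(|u|)$. The inverse of the pair $(1+N_1,1+N_2)$ satisfies $h\circ\phi=v+w$. So \eqref{composition}, \eqref{q} and \eqref{direct} remain valid, and the factors of $q$ satisfy (A1). However, $\Phi_1$ and $\Phi_2$ need not be admissible.

\begin{Theorem}\label{torsion}
Let $\nabla$ be any connection and assume \eqref{range}.
\begin{enumerate}
\item[(i)] If $\rho\ge1/2$, then the inclusion $AB\in\Ps{m+m'}$ of Theorem \ref{product} and the conclusion of Theorem \ref{sobolev} hold.
\item[(ii)] Let $\rho<1/2$ and $T(x_0)\ne0$. Assume that $\delta>1/4$, or that $R=0$ near $x_0$. Then there are scalar symbols $a,b\in\Sy0$ with disjoint supports such that $\Op(a)\Op(b)\notin\Ps0$.
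\end{enumerate}
\end{Theorem}

\begin{proof}
(i) In the classes $\tilde\cA^m$, multiplication by $u_j$ lowers the order by $\rho$. The fields $\partial_{u_j}$ and $V_M$ raise it by at most $\rho$, since $1-\rho\le\rho$. The map $\Phi_i$ fixes $x$ and is the identity on $u=0$. Hence $(\Phi_i)_*\partial_{u_j}$ is a combination of fields $\partial_{u_k}$ and $V_M$, and $(\Phi_i)_*H_j-H_j$ is such a combination with coefficients $O(|u|)$. So these push-forwards of $\partial_{u_j}$ and $H_j$ raise the order by $\rho$ and $\delta$, respectively. As in Lemma \ref{admissible}(ii), $\Phi_i$ preserves $\tilde\cA^m$. Proposition \ref{reduction} now gives $\cI(q)\in\Sy{m+m'}$.

The symmetric part of $\nabla$ has the same geodesics, hence the same operator map. Our symbols are of type $(\rho,\kappa)$ for every connection, and $\kappa\le\rho$. So Theorem \ref{sobolev} applies.

(ii) Choose a unit covector $\xi_0$ at $x_0$ with $\xi_0T\ne0$, and define $Sw=-\frac12\xi_0T(\cdot,w)$. For test functions $\mathsf a,\mathsf b$ on $T_{x_0}^*X$ put
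\[
\mathcal B(\mathsf a,\mathsf b)=\iint k_{\mathsf a}(v)k_{\mathsf b}(w)\,e^{-\frac i2\xi_0T(v,w)}\,dv\,dw=\int k_{\mathsf b}(w)\,\mathsf a(Sw)\,dw .
\]
We claim that $\mathcal B$ is unbounded on pairs with $|\mathsf a|,|\mathsf b|\le1$ and disjoint supports. Choose linear coordinates $w=(w',w'')$ with $\ker S=\{w'=0\}$. Integration over $w''$ replaces $\mathsf b$ by $\mathsf b'=\mathsf b(\cdot,0)$. The function $\mathsf a\circ S$ can be any test function of $w'$ bounded by $1$. So the supremum over $\mathsf a$ is $\|k_{\mathsf b'}\|_{L^1}$. This is not bounded in terms of $\sup|\mathsf b'|$, since not every continuous function vanishing at infinity is the Fourier transform of an integrable one. A translation of $\mathsf b$ by $(\eta',0)$ can be compensated by multiplying $\mathsf a$ by a plane wave. For large $\eta'$ this separates the supports, and the claim follows.

Use normal coordinates $z$ at $x_0$, and fiber coordinates $\xi$ given by a radially parallel frame. Then $H_j=\partial_{z_j}+V_{\omega_j(z)}$ with $\omega_j(0)=0$. If $R=0$ near $x_0$, then $\omega_j=0$ there. Fix a test function $\chi$ with small support and $\chi(0)=1$. Put
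\[
\tilde z=\lambda^\delta z,\qquad\tilde\xi=\lambda^{-1/2}(\xi-\lambda\xi_0),\qquad
a_\lambda=\chi(\tilde z)\mathsf a(\tilde\xi),\qquad b_\lambda=\chi(\tilde z)\mathsf b(\tilde\xi).
\]
In these variables $\lambda^\rho\partial_\xi=\lambda^{\rho-1/2}\partial_{\tilde\xi}$ and
\[
\lambda^{-\delta}H_j=\partial_{\tilde z_j}+\lambda^{1/2-\delta}\bigl((\xi_0+\lambda^{-1/2}\tilde\xi)\,\omega_j(\lambda^{-\delta}\tilde z)\bigr)\cdot\partial_{\tilde\xi}.
\]
The last term is zero, or it is $O(\lambda^{1/2-2\delta})=o(1)$ with all derivatives on compact sets. Hence for each seminorm of $\Sy0$, the upper limits of its values on $a_\lambda$ and $b_\lambda$ as $\lambda\to\infty$ are bounded independently of $\mathsf a,\mathsf b$.

Let $c(a,b)$ denote \eqref{direct} at $x=x_0$. Substitute $u\mapsto\lambda^{-1/2}u$. By \eqref{htorsion}, $\delta<1/2$ and dominated convergence,
\[
c(a_\lambda,b_\lambda)(\lambda\xi_0)\longrightarrow\mathcal B(\mathsf a,\mathsf b)\qquad(\lambda\to\infty).
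\]
Choose pairs $(\mathsf a_k,\mathsf b_k)$ as in the claim, with $|\mathcal B(\mathsf a_k,\mathsf b_k)|>k$. Then choose $\lambda_k\ge10\lambda_{k-1}$ so large that the resulting symbols $a_k,b_k$ have three properties:
\begin{itemize}
\item they are supported in $|\xi-\lambda_k\xi_0|\le\lambda_k/10$;
\item their first $k$ seminorms exceed the above bounds by at most $1$;
\item $|c(a_k,b_k)(\lambda_k\xi_0)|>k$.
\end{itemize}
The sums $a=\sum a_k$ and $b=\sum b_k$ lie in $\Sy0$ and have disjoint supports. The symbols $a-a_k$ and $b-b_k$ are bounded in $\Sy0$ and vanish for $|\xi-\lambda_k\xi_0|\le\lambda_k/2$. Suppose that one of them is a factor of $q$, and that the cut-offs have small support. Then at $(x_0,\lambda_k\xi_0)$ the integrand of $\cI(q)$ vanishes for $|\theta|\le\lambda_k/4$. The estimate of the far part in Proposition \ref{reduction} uses only (A1), and shows that these contributions are $O(1)$.

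So $|c(a,b)(\lambda_k\xi_0)|\ge k-C$. By \eqref{direct}, $c(a,b)$ is the normal symbol of $\Op(a)\Op(b)$ at $x_0$, computed with the cut-off $\psi_1$. It is unbounded, and Theorem \ref{symbolmap} shows that $\Op(a)\Op(b)\notin\Ps0$.
\end{proof}

Declaring a non-commuting frame to be parallel gives a connection with $R=0$ and $T\ne0$. So for $d\ge2$ the bound $1/2$ in (i) is optimal for every $\delta$. In (ii) all terms of \eqref{series} vanish, yet the product is not smoothing. Hence \cite[Remark 3.8]{MS} is false for connections with torsion. Combining (ii) with Theorem \ref{product} gives the following.

\begin{Corollary}
Let $1/4<\delta\le\rho<1/2$. The properly supported scalar operators in $\Ps0$ form an algebra if and only if $\nabla$ is torsion-free.
\end{Corollary}

\begin{Example}
The number $1/4$ cannot be lowered. On $\R^4$ put $\Gamma_j=\Gamma_j^0+\frac12\sum_ix^iW_{ij}$, with constant matrices $\Gamma_j^0$ and $W_{ij}=-W_{ji}$. Choose the $\Gamma_j^0$ so that $T(0)\ne0$. Choose the $W_{ij}$ so that four of the matrices $R_{ij}(0)=W_{ij}+[\Gamma_i^0,\Gamma_j^0]$ are the multiplications by the quaternions $1,{\bf i},{\bf j},{\bf k}$. On a small ball $X$ around $0$ the covectors $\xi R_{ij}$ then span $T_x^*X$ for every $\xi\ne0$. So $\partial_{\xi_k}$ is a combination of the $[H_i,H_j]$ with coefficients homogeneous of degree $-1$, and it lowers the order by $1-2\delta$. Thus $\Sy m={\rm S}^m_{\rho',\delta}$ with $\rho'=\max\{\rho,1-2\delta\}$. If $\delta\le1/4$, then $\rho'\ge1/2$, and Theorem \ref{torsion}(i) applies although $T\ne0$.
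\end{Example}

For connections with torsion and types with $\rho<1/2$, $\delta\le1/4$, both behaviors therefore occur. We have not found a criterion that decides every such connection.

\end{document}
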